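\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Lip}{\mathrm{Lip}_1}

\begin{document}
\title[Mean-Field Stochastic PDEs with Singular Kernels]
{Mean-Field Stochastic PDEs with Singular Kernels: Well-posedness and Quantitative Propagation of Chaos up to the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove propagation of chaos for stochastic heat equations coupled through a singular force. The particles are random strings in the $d$-dimensional torus. The pair potential $V$ is even and satisfies $\nabla V\in L^q$ with $q>1$ and $q\geq d/3$, so the scaling-critical exponent $d/3$ is included. No sign or smallness condition is imposed. We show that the mean-field equation is globally well posed. We then show that, up to an error of any negative order in $N$, the law of the whole $N$-particle system stays at bounded R\'enyi divergence from the product law. The empirical measure therefore converges at the optimal rate $N^{-1/2}$. For positive definite potentials the estimates are uniform in time.

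The proof rests on a dimension-free estimate that uses no derivative of the singular part of the interaction. As applications, we treat attractive and repulsive Coulomb strings in dimensions two and three, Riesz forces, and polymer systems.

\bigskip\noindent
\textbf{Keywords}: Mean-field system; Stochastic PDEs; Singular kernels; Propagation of chaos; Modulated Gibbs measure; R\'enyi divergence.\\
\textbf{Mathematics Subject Classification (2020)}: 60H15, 60K35, 82C22
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Propagation of chaos (PoC) reduces a large system of weakly interacting particles to one nonlinear equation. When the particles are points, much of the modern theory concerns singular forces, above all the Coulomb force (cf.~\cite{BDJ,BJW,CRT,JW,Se}).

When each particle is a field governed by a stochastic PDE, less is known. Convergence was proved for regular kernels in \cite{BaM,Cr,ES,HLL,KX} and for the polynomial interaction of the $O(N)$ model in \cite{SSZZ}. Han \cite{Han} relaxed the Lipschitz condition by a Girsanov argument. Recently Hong, Liu and Yang \cite{HLY} obtained dimension-free rates, as good as $N^{-1/2+}$, for a large class of mean-field stochastic PDEs. Their kernels may grow polynomially, but must be continuous and locally monotone. The forces between many extended objects are not of this kind. Vortex lines interact through a logarithmic potential \cite{LM}, and charged polymers through the Coulomb potential.

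This paper treats such forces. We consider $N$ strings $X^i_t:[0,1]\to\T^d$ with free ends, driven by independent space-time white noises:
\begin{equation}\label{IPS}
dX^i_t=\Big[\partial_s^2X^i_t-\frac1{N-1}\sum_{j\neq i}\nabla V(X^i_t-X^j_t)\Big]dt+\sqrt2\,dW^i_t .
\end{equation}
The expected limit is the mean-field stochastic PDE
\begin{equation}\label{MF}
dX_t=\big[\partial_s^2X_t+b(t,\cdot,X_t)\big]dt+\sqrt2\,dW_t,\qquad b(t,s,x)=-\E\,\nabla V(x-X_t(s)).
\end{equation}
The scaling $X\mapsto\lambda^{-1}X(\lambda^4t,\lambda^2s)$ preserves the free equation and multiplies the $L^q$ norm of a force by $\lambda^{3-d/q}$. Hence $q=d/3$ is the critical exponent, and $|x|^{-3}$ is the critical singularity.

\subsection{Well-posedness}
For the stochastic heat equation with a general drift, weak existence and uniqueness are proved in \cite{ABLM,BM} for regularity above $-3/2$. A force in $L^q$ has regularity $-d/q$, which here may be as low as $-3$. We use the gradient structure to define \eqref{IPS} by its Dirichlet form, as in \cite{AR}. For \eqref{MF} we apply Girsanov's theorem to a single point of the string. This gives a bound with the correct scaling, and shows that the self-consistent force is bounded for all time, whatever the sign and size of $V$ (Theorem \ref{thWP}).

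\subsection{Propagation of chaos}
Let $F^N_t$ be the law of \eqref{IPS} with i.i.d.\ initial data, and let $\mu_t$ be the law of \eqref{MF}. The following is an informal version of Theorem \ref{thPoC}.

\begin{theorem}
Let $V$ be even and $\nabla V\in L^q(\T^d)$, with $q>1$ and $q\ge d/3$. On every bounded time interval and for every $\vartheta$, the law $F^N_t$ is within $O(N^{-\vartheta})$ in total variation of a law whose R\'enyi divergence from $\mu_t^{\otimes N}$ is bounded uniformly in $N$. In particular, for bounded measurable $\Phi$,
\[
\E\Big|\frac1N\sum_{i=1}^N\Phi(X^i_t)-\int\Phi\,d\mu_t\Big|^2\lesssim\frac1N .
\]
If $V$ is positive definite, these bounds are uniform in $t\geq0$.
\end{theorem}

To our knowledge, even qualitative PoC was open for Coulomb strings. The usual methods do not apply directly.
\begin{itemize}
\item Synchronous coupling, used in \cite{HLY}, needs a one-sided Lipschitz bound.
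\item Girsanov's theorem on path space needs a square integrable force, which excludes the Coulomb force in every dimension $d\geq2$.
\item The commutator estimates behind \cite{BJW,Se} need a Lipschitz velocity field on $\T^d$. Here the mean-field velocity at one point of a string depends on the entire string.
\end{itemize}

We compare $F^N_t$ with the modulated Gibbs measure of \cite{BJW,RS}, in the spirit of Yau's method \cite{Yau}. Two steps replace the commutator estimate. First, an exact integration by parts in one particle at a time removes every derivative of the singular potential (Lemma \ref{identity}). The price is a factor that is exponential in the fluctuation of the potential, and relative entropy cannot control it. Second, we truncate the likelihood ratio at a power of $N$ and let the R\'enyi exponent decrease in time. We then need only moments of order $\log N$ under the reference measure, and no large deviation bound for the error terms. The result, Theorem \ref{thAbs}, is dimension-free.

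Several ingredients have precedents. Bounds on modulated partition functions go back to \cite{JW}; see \cite{LLN} for a martingale proof and \cite{WZ} for Coulomb kernels. The reduction of a singular limit to estimates under a reference law is central in \cite{BDJ,DJ}, which concern Newtonian point particles. The moving exponent is Gross's device \cite{Gr}, and R\'enyi divergences were used for PoC in \cite{Zh}.

\subsection*{Structure of the paper}
Section \ref{secMain} states the results, and Section \ref{secEx} gives applications. Well-posedness is proved in Section \ref{secWP}, and PoC in Section \ref{secPoC}. The Appendix discusses the critical exponent.

\section{Main results}\label{secMain}

\subsection{Preliminaries}
Let $\T^d=\R^d/\mathbb Z^d$, $E=C([0,1];\T^d)$ and $H=L^2([0,1];\R^d)$. Let $\gamma$ be the law on $E$ of Brownian motion with uniform starting point. Under $\gamma$, each $X(s)$ is uniform on $\T^d$, and
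\[
X=\bar X+\sum_{j\ge1}X_j\sqrt2\cos(\pi j\,\cdot),
\]
where $\bar X$ is uniform, $X_j\sim\mathcal N(0,(\pi j)^{-2}I)$, and all are independent. A cylinder function is a $C_b^\infty$ function of finitely many of these variables.

We write $D$ for the gradient in $H$, $D_sf$ for its value at $s$, and $W^{1,r}(\gamma)$ for the associated Sobolev spaces. The operator $\partial_s^2$ carries Neumann conditions, and $\Pi_t(s,s')$ is its heat kernel. The free equation $dX=\partial_s^2X\,dt+\sqrt2\,dW$ has a $\gamma$-symmetric semigroup $S_t=e^{tL}$ with Dirichlet form $\int|Df|_H^2d\gamma$. As a product of a uniform and a Gaussian measure, $\gamma$ satisfies a logarithmic Sobolev inequality.

For functions on $E$ we put
\[
\|f\|_n=\|f\|_{L^n(\gamma)},\qquad \|Df\|_{(n)}=\operatorname*{ess\,sup}_s\|D_sf\|_n .
\]
Let $\Lip$ be the class of bounded $f$ with $|f(X+v)-f(X)|\le C\|v\|_{L^1}$ for all continuous $v$. It contains the cylinder functions, and its elements satisfy $\|Df\|_{(\infty)}<\infty$. Relative entropy is denoted by $\Ent(\cdot|\cdot)$.

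The pair energy, and its action on a signed measure $\nu$, are
\begin{equation}\label{defU}
U(X,Y)=\int_0^1V(X(s)-Y(s))\,ds,\qquad U\nu(X)=\int U(X,Y)\,\nu(dY).
\end{equation}
We set $U=0$ where the first integral diverges. We use the following conditions.
\begin{enumerate}
\item[$(\mathbf A_1)$] $V\in W^{1,q}(\T^d)$ is real and even, where $1<q<\infty$ and $q\ge d/3$. Without loss of generality, $\int V=0$.
\item[$(\mathbf A_2)$] The initial law is $\mu_0=r_0\gamma$ with $\log r_0\in\Lip$.
\item[$(\mathbf A_3)$] (Used only for bounds uniform in time.) All Fourier coefficients of $V$ are nonnegative.
\end{enumerate}

\subsection{Well-posedness}
For $N\geq2$ let
\[
H_N=\frac1{N-1}\sum_{i<j}U(X^i,X^j),\qquad G_N=Z_N^{-1}e^{-H_N}\gamma^{\otimes N}.
\]
By Lemma \ref{khas} and H\"older's inequality, $e^{\pm H_N}\in L^n(\gamma^{\otimes N})$ for all $n<\infty$. Hence the form $\sum_i\int|D_if|_H^2\,dG_N$ on cylinder functions is closable in $L^2(G_N)$. Its domain $\mathcal D$ satisfies
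\[
W^{1,3}(\gamma^{\otimes N})\subset\mathcal D\subset W^{1,3/2}(\gamma^{\otimes N}).
\]
Let $T^N_t$ be the associated Markov semigroup. The law of the particle system is
\begin{equation}\label{defF}
F^N_t=f_t\,G_N,\qquad f_t=T^N_tf_0,\qquad f_0=d\mu_0^{\otimes N}/dG_N .
\end{equation}
For smooth $V$ this is the law of the usual mild solution of \eqref{IPS}. In general $f_t\in L^n(G_N)$ for all $n<\infty$, and an integration by parts shows that $F^N_t$ solves the Fokker--Planck equation of \eqref{IPS}.

\begin{definition}\label{defreg}
Let $T\le\infty$. A curve of probability measures $\mu_t=r_t\gamma$ is a \emph{regular solution} on $[0,T)$ if, with $\psi_t=\log r_t+U\mu_t$, the following hold.
\begin{enumerate}[(i)]
\item $\log r_t$ and $\psi_t$ are uniformly bounded, and $\psi_t$ is Lipschitz along $H$.
\item For every $n<\infty$, the map $t\mapsto\log r_t$ is absolutely continuous in $L^n(\gamma)$. Its derivative $a_t$ satisfies
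\[
\int_0^T\big(\|\,|D\psi_t|_H\|_\infty^2+\|a_t\|_n\big)\,dt<\infty .
\]
\item For a.e.\ $t$ and all cylinder functions $\varphi$,
\begin{equation}\label{FP}
\int a_t\varphi\,d\mu_t=-\int\langle D\psi_t,D\varphi\rangle\,d\mu_t .
\end{equation}
\end{enumerate}
\end{definition}

Equation \eqref{FP} is the Fokker--Planck equation of \eqref{MF}. By density it holds for all $\varphi\in W^{1,3/2}(\gamma)$.

\begin{theorem}\label{thWP}
Suppose that $(\mathbf A_1)$ and $(\mathbf A_2)$ hold. Then \eqref{MF} has a global weak solution with initial law $\mu_0$ and bounded drift $b$. It is unique in law among solutions whose drift is bounded on bounded time intervals. Its marginals $\mu_t$ form a regular solution on $[0,T)$ for every $T<\infty$.

If $(\mathbf A_3)$ also holds, they form a regular solution on $[0,\infty)$, and $\Ent(\mu_t|\gamma)\le Ce^{-ct}$.
\end{theorem}

\subsection{Quantitative propagation of chaos}
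The following is the main result. We write $F^{N,k}_t$ for the marginal of $k$ particles.

\begin{theorem}\label{thPoC}
Suppose that $(\mathbf A_1)$ and $(\mathbf A_2)$ hold. Let $T<\infty$, or let $T=\infty$ and assume $(\mathbf A_3)$. There is $\eta>0$ such that for every $\vartheta\geq1$ there is $C<\infty$ with the following property. For all $N\ge2$ and $t<T$, there is an exchangeable probability measure $\widetilde F^N_t$ with
\begin{equation}\label{main}
\|F^N_t-\widetilde F^N_t\|_{\rm TV}\le CN^{-\vartheta},\qquad
\int\Big(\frac{d\widetilde F^N_t}{d\mu_t^{\otimes N}}\Big)^{1+\eta}d\mu_t^{\otimes N}\le C .
\end{equation}
Consequently, for all $1\le k\le N$ and $t<T$,
\begin{equation}\label{marg}
\|F^{N,k}_t-\mu_t^{\otimes k}\|_{\rm TV}\le C\sqrt{k/N}.
\end{equation}
Moreover, let $\Phi$ be a measurable map from $E$ to the unit ball of a separable Hilbert space, and put $\Delta_t=N^{-1}\sum_i\Phi(X^i_t)-\int\Phi\,d\mu_t$. Then for all $t<T$ and $\lambda>0$,
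\begin{equation}\label{emp}
\E|\Delta_t|^2\le \frac CN,\qquad \PP\big(\sqrt N|\Delta_t|\ge\lambda\big)\le Ce^{-\lambda^2/C}+CN^{-\vartheta}.
\end{equation}
\end{theorem}

\begin{remark}
(i) The rate in \eqref{emp} is optimal, as the case $t=0$ shows.

(ii) The potential enters the constants only through its $W^{1,q}$ norm and through the splitting of $V$ into a small part and a mollified part. The constants are thus uniform on compact subsets of $W^{1,q}$. In particular, the theorem holds for the classical systems with mollified potentials, uniformly in the cut-off.

(iii) Theorem \ref{thPoC} complements \cite{HLY} and does not contain it. We use white noise and a gradient structure, and we compare laws rather than trajectories. We also do not claim that \eqref{marg} is sharp; for regular kernels the sharp order is $k/N$ \cite{La}.
\end{remark}

Theorem \ref{thPoC} follows from an estimate in which $U$ need not have the form \eqref{defU}. Given $\mu_t$ and a symmetric kernel $U_1$, put
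\begin{gather*}
\bar U_t(X,Y)=U_1(X,Y)-U_1\mu_t(X)-U_1\mu_t(Y)+\int U_1\mu_t\,d\mu_t,\\
\mathsf H_t=\frac1{N-1}\sum_{i<j}\bar U_t(X^i,X^j).
\end{gather*}

\begin{theorem}\label{thAbs}
Let $T\le\infty$ and $U=U_1+U_2$, with $U_1,U_2$ symmetric and measurable on $E^2$. Assume the following.
\begin{enumerate}
\item[$(\mathbf B_1)$] $\sup_X\int e^{\lambda|U_1(X,Y)|}\gamma(dY)<\infty$ for all $\lambda>0$. The kernel $U_2$ is bounded and continuously differentiable along $H$, with $|D_1U_2|_H\le\ell$. If $T=\infty$, then $\ell=0$.
\item[$(\mathbf B_2)$] $\mu_t$ is a regular solution on $[0,T)$.
\item[$(\mathbf B_3)$] $\sup_{N\geq2}\sup_{t<T}\int e^{-2\mathsf H_t}d\mu_t^{\otimes N}<\infty$.
\end{enumerate}
Then the laws \eqref{defF} satisfy \eqref{main}, \eqref{marg} and \eqref{emp}. The constants depend only on $T$ and on the bounds in $(\mathbf B_1)$--$(\mathbf B_3)$.
\end{theorem}

The kernel $U_1$ need not even be continuous. Finally, the range of $q$ cannot be enlarged without a further condition on $V$, since the equilibrium of the particle system may cease to exist.

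\begin{proposition}\label{sharp}
If $1<q<d/3$, there is an even $V\in W^{1,q}(\T^d)$ such that $Z_N=\infty$ for every $N\ge2$.
\end{proposition}

\section{Examples/Applications}\label{secEx}
Throughout this section we assume $(\mathbf A_2)$.

\subsection{Coulomb strings}
Let $\mathsf G$ be the Green function of $-\Delta$ on $\T^d$, and let $V=\lambda\mathsf G$. For $d=2$, the measure $G_N$ is a periodic version, with free ends, of the ensemble of vortex filaments in \cite{LM}. For $d=3$, it is a path integral for $N$ quantum particles with Coulomb or Newton interaction.

\begin{theorem}
Let $d\in\{2,3\}$. Theorems \ref{thWP} and \ref{thPoC} apply on every bounded time interval for all $\lambda\in\R$, and uniformly in time for all $\lambda\ge0$.
\end{theorem}
\begin{proof}
We have $\nabla\mathsf G\in L^q$ for $1<q<d/(d-1)$, and $d/3\le1$. The Fourier coefficients of $\mathsf G$ are nonnegative.
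\end{proof}

For attracting points the mean-field equation is the Keller--Segel equation, whose solutions can blow up. For strings there is no collapse at any strength of attraction.

\subsection{Riesz and critical forces}
Let $V$ be even, smooth away from $0$, and equal near $0$ to $\lambda|x|^{-\alpha}$ plus a smooth function. Suppose that $0<\alpha<\min\{2,d-1\}$. Then $\nabla V\in L^q$ for $q<d/(\alpha+1)$, so $(\mathbf A_1)$ holds for every $\lambda\in\R$. Thus, for $d\ge3$, all Riesz forces less singular than $|x|^{-3}$ are covered. The repulsive periodic Riesz potentials also satisfy $(\mathbf A_3)$. For $d\ge4$, the endpoint $q=d/3$ admits the singularities $\lambda|x|^{-2}|\log|x||^{-\theta}$ with $\theta>3/d$.

\subsection{Polymer systems}
In polymer models of the type studied in \cite{ES}, every point of one chain interacts with every point of the others. The pair energy is
\begin{equation}\label{allpairs}
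U(X,Y)=\int_0^1\!\!\int_0^1V(X(s)-Y(s'))\,ds\,ds' ,
\end{equation}
and the forces in \eqref{IPS} and \eqref{MF} are averaged over $s'$.

\begin{theorem}
Theorems \ref{thWP} and \ref{thPoC} also hold for the energy \eqref{allpairs}.
\end{theorem}
\begin{proof}
In Section \ref{secWP}, replace $\Gamma(b)$, $\widetilde w$ and $w$ by their averages over $s$. Every bound on them is a supremum or an integral over $s$, and is therefore preserved. Lemma \ref{khas} holds for \eqref{allpairs} by Jensen's inequality in $s$ and the case of a constant path $X$. Under $(\mathbf A_3)$, the kernel \eqref{allpairs} is positive definite. No other property of $U$ is used.
\end{proof}

\section{Proof of well-posedness}\label{secWP}
We first collect estimates for the free semigroup. We then solve \eqref{MF}, prove regularity, and study large times. Throughout, $q'=q/(q-1)$.

\subsection{The free semigroup}
\begin{lemma}\label{free}
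\emph{(i)} For $1<n\le\infty$ and $k(t)=C_nt^{-3/4}e^{-t}$,
\begin{equation}\label{smooth}
\|DS_tf\|_{(n)}\le k(t)\|f\|_n,\qquad \|DS_tf\|_{(n)}\le C_ne^{-t}\|Df\|_{(n)}.
\end{equation}
\emph{(ii)} Let $h_0\in\Lip$ and $\|J_t\|_\infty\le Ce^{-\kappa t}$ with $\kappa>0$. Then $h_t=S_th_0+\int_0^tS_{t-r}J_r\,dr$ satisfies $\partial_th\in L^1(\R_+;L^n(\gamma))$ for all $n<\infty$.
\end{lemma}
\begin{proof}
(i) We have $D_sS_tf=\int\Pi_t(s,s')S_tD_{s'}f\,ds'$. This gives the second bound for $t\le1$. For $t\ge1$, write $\Pi_t=1+O(e^{-\pi^2t})$. The constant term contributes $S_t\nabla_{\bar X}f$. It decays like $e^{-4\pi^2t}$, because $\nabla_{\bar X}f$ has mean zero in $\bar X$, and $S_t$ acts on $\bar X$ as the heat semigroup of $\T^d$.

By the Bismut formula, $D_sS_tf(X)=\E[f(X_t)\zeta\mid X_0=X]$. Here $\zeta$ is centered Gaussian, and each component has variance $(2t^2)^{-1}\int_0^t\Pi_{2r}(s,s)\,dr\lesssim t^{-3/2}$ for $t\le1$. H\"older's inequality gives the first bound for $t\le1$. For $t>1$, write $S_t=S_{t-1}S_1$.

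(ii) Let $2\le n<\infty$. We use two known facts about symmetric Markov semigroups. They are bounded analytic on $L^n$ \cite{St}, which together with the spectral gap gives $\|LS_t\|_{n\to n}\lesssim t^{-1}e^{-ct}$. They also have maximal regularity \cite{Lam}: the map $J\mapsto\partial_t\int_0^tS_{t-r}J_r\,dr$ is bounded on $L^n((0,2)\times E)$.

Since $h_0$ is bounded and Lipschitz, $\|h_0-S_th_0\|_n\lesssim t^{1/4}$. Summing the identity $LS_th_0-LS_{2t}h_0=LS_t(h_0-S_th_0)$ over dyadic times gives $\|LS_th_0\|_n\lesssim t^{-3/4}e^{-ct}$, which is integrable.

Next split $J=\sum_jJ1_{[j,j+1)}$. The derivative of the $j$-th Duhamel term has norm $O(e^{-\kappa j})$ in $L^1(\R_+;L^n)$. This follows from maximal regularity on $[j,j+2]$, and from the bound on $LS_t$ afterwards. Now sum over $j$.
\end{proof}

\subsection{Existence and uniqueness}
Let $\PP$ be the law of the stationary free equation. For bounded $b(t,s,x)$, the equation with drift $b$ and initial law $\mu_0$ has a unique weak solution. Up to time $t$, its law is $\PP^b=r_0(X_0)\mathcal Z^b_t\,\PP$, where $\mathcal Z^b$ is the Girsanov exponential.

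\begin{lemma}\label{density}
Let $\|b\|_\infty\le M$ with $M\ge1$, and let $1<n<\infty$. For all $t\geq0$ and $s\in[0,1]$,
\[
\E^b|\varphi(X_t(s))|\le CM^{d/(3n)}\|\varphi\|_{L^n(\T^d)},
\]
where $C$ depends only on $d$, $n$ and $\|r_0\|_\infty$.
\end{lemma}
\begin{proof}
Put $\tau=M^{-4/3}$ and $t_0=(t-\tau)_+$. Lift the string to $\R^d$, and set $Y_r=(e^{(t-r)\partial_s^2}X_r)(s)$ for $r\in[t_0,t]$. Then $Y_t=X_t(s)$ and
\[
dY_r=\beta_r\,dr+\varsigma_r\,dB_r,\qquad|\beta_r|\le M,\qquad\varsigma_r^2=2\Pi_{2(t-r)}(s,s)\asymp(t-r)^{-1/2},
\]
where $B$ is a $d$-dimensional Brownian motion. Thus $\int_{t_0}^t|\beta_r|^2\varsigma_r^{-2}dr\lesssim M^2\tau^{3/2}=1$.

Girsanov's theorem gives a measure $\mathbb Q$ that agrees with $\PP^b$ up to time $t_0$ and removes the drift $\beta$. All $\mathbb Q$-moments of $d\PP^b/d\mathbb Q$ are bounded independently of $M$. Under $\mathbb Q$, the increment $Y_t-Y_{t_0}$ is Gaussian and independent of $Y_{t_0}$.

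If $t\ge\tau$, its variance is of order $\tau^{1/2}$. The density of $Y_t$ on $\T^d$ is then at most $C\tau^{-d/4}=CM^{d/3}$. If $t<\tau$, then $Y_0$ already has density at most $\|r_0\|_\infty$, since it is uniform under $\gamma$. H\"older's inequality concludes.
\end{proof}

Define $\Gamma(b)(t,s,x)=-\E^b\nabla V(x-X_t(s))$. This function is continuous, as one sees by approximating $\nabla V$ in $L^q$. For $\varepsilon>0$, mollification gives
\begin{equation}\label{split}
V=V_1+V_2,\qquad\|V_1\|_{W^{1,q}}\le\varepsilon,\qquad V_2\text{ smooth and even}.
\end{equation}
Since $d/(3q)\le1$, Lemma \ref{density} yields $\|\Gamma(b)\|_\infty\le C\varepsilon M+\|\nabla V_2\|_\infty$ whenever $\|b\|_\infty\le M$. Fix $\varepsilon$ small and then $M$ large. Then $\Gamma$ preserves the ball $\{\|b\|_\infty\le M\}$ on the whole time axis.

Let $b,b'$ be bounded on $[0,T]$. Since $X_t(s)$ is uniform under $\PP$,
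\[
\|\Gamma(b)(t)-\Gamma(b')(t)\|_\infty\le\|r_0\|_\infty\|\nabla V\|_{L^q}\|\mathcal Z^b_t-\mathcal Z^{b'}_t\|_{L^{q'}(\PP)}
\le C\Big(\int_0^t\|b(r)-b'(r)\|_\infty^2dr\Big)^{1/2}.
\]
The last step uses $|e^x-e^y|\le|x-y|(e^x+e^y)$ and the Burkholder--Davis--Gundy inequality. Hence the iterates $b^j=\Gamma^j(0)$ converge, uniformly on bounded time intervals, to a fixed point $b$ with $\|b\|_\infty\le M$. Gronwall's lemma gives uniqueness.

\subsection{Regularity}
For a function $w$ of $(s,x)$, write $[w](X)=\int_0^1w(s,X(s))\,ds$. Then $D_s[w](X)=\nabla w(s,X(s))$.

\begin{lemma}\label{linear}
Let $w(t,s,x)$ and $\nabla w$ be bounded and continuous on $[0,T]\times[0,1]\times\T^d$. Suppose that $w$ is Lipschitz in $t$, uniformly in $(s,x)$, and let $b=-\nabla w$. Then the law of $X_t$ under $\PP^b$ is $h_te^{-[w_t]}\gamma$, where $h_0=r_0e^{[w_0]}$ and
\begin{equation}\label{mild}
h_t=S_th_0+\int_0^tS_{t-r}\big(-\langle D[w_r],Dh_r\rangle+[\partial_rw_r]h_r\big)\,dr .
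\end{equation}
Moreover, $\|Dh_t\|_{(\infty)}$ is bounded on $[0,T]$, and
\begin{equation}\label{logh}
\|\log h_t\|_\infty\le\|\log h_0\|_\infty+\int_0^t\|[\partial_rw_r]\|_\infty dr .
\end{equation}
For every bounded $\varphi$ that is Lipschitz along $H$,
\begin{equation}\label{flux}
\frac d{dt}\int\varphi\,h_te^{-[w_t]}d\gamma=-\int\langle Dh_t,D\varphi\rangle e^{-[w_t]}d\gamma .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{smooth}, equation \eqref{mild} is solved by contraction in the norm $\|h\|_\infty+\|Dh\|_{(\infty)}$. The Feynman--Kac formula gives \eqref{logh}. The mild solution is also a weak solution in $L^2(\gamma)$. Testing it against $\varphi e^{-[w_t]}$, the terms containing $D[w]$ and $[\partial_tw]$ cancel, and we obtain \eqref{flux}.

Now fix $t$ and $\varphi\in\Lip$. The function $\varphi_r=\E^b[\varphi(X_t)\mid X_r=\cdot\,]$ is the mild solution of $\partial_r\varphi_r+L\varphi_r-\langle D[w_r],D\varphi_r\rangle=0$ (cf.~\cite{DZ}). Test this equation against $h_re^{-[w_r]}$ and use \eqref{flux}. It follows that $\int\varphi_rh_re^{-[w_r]}d\gamma$ is constant in $r$, which identifies the law of $X_t$.
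\end{proof}

In the setting of Lemma \ref{linear}, let $\widetilde w(t,s,x)=\E^bV(x-X_t(s))$. Apply \eqref{flux} to $\varphi(X)=\int\chi(s)V'(x-X(s))\,ds$, with $\chi$ and $V'$ smooth, and let $V'\to V$ in $W^{1,q}$. We find
\begin{equation}\label{dtw}
\partial_t\widetilde w(t,s,x)=\int\nabla V(x-X(s))\cdot D_sh_t(X)\,e^{-[w_t](X)}\gamma(dX)
\end{equation}
for a.e.\ $(t,s)$. Since $\widetilde w$ is continuous, it is Lipschitz in $t$, and
\begin{equation}\label{dtw2}
\|\partial_t\widetilde w_t\|_\infty\le e^{\|w\|_\infty}\|\nabla V\|_{L^q}\|Dh_t\|_{(q')} .
\end{equation}

The iterates are gradients: $b^j=-\nabla w^j$, with $w^0=0$ and $w^{j+1}=\widetilde{w^j}$. Each $w^j$ has mean zero in $x$, so $\|w^j\|_\infty\lesssim M$. By induction, Lemma \ref{linear} applies to every $w^j$. Let $h^j$ be the corresponding solution of \eqref{mild}, and put $y_j(t)=\|Dh^j_t\|_{(q')}$.

The density of $X_t$ with respect to $\gamma$ is $\E[r_0(X_0)\mathcal Z_t^{b^j}\mid X_t]$. Hence $\|h^j_t\|_{q'}\le C_T$ uniformly in $j$. By \eqref{smooth}, \eqref{mild} and \eqref{dtw2},
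\[
y_j(t)\le C+C_T\int_0^tk(t-r)\big(y_j(r)+y_{j-1}(r)\big)\,dr .
\]
For large $\lambda$, the numbers $Y_j=\sup_{t\le T}e^{-\lambda t}y_j(t)$ therefore satisfy $Y_j\le C+\frac14(Y_j+Y_{j-1})$, so they are bounded. By \eqref{dtw2}, the $w^j$ are uniformly Lipschitz in $t$, and so is their limit $w=\widetilde w$.

Apply Lemma \ref{linear} to $w$. Since $[w_t]=U\mu_t$, we have $\psi_t=\log h_t$ and $a_t=\partial_th_t/h_t-[\partial_tw_t]$. The source in \eqref{mild} is bounded on $[0,T]$; extend it by zero and apply Lemma \ref{free}(ii). Together with \eqref{logh}, this gives (i) and (ii) of Definition \ref{defreg}. Finally, \eqref{flux} gives \eqref{FP}.

\subsection{Large times}
Assume $(\mathbf A_3)$.

\smallskip\noindent\textbf{Step 1.} We show that the drift decays, using the convexity argument of \cite{Ch,NWS}. Let
\[
\mathcal F(t)=\Ent(\mu_t|\gamma)+\frac12\int U\mu_t\,d\mu_t,\qquad I(t)=\int|D\psi_t|_H^2\,d\mu_t .
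\]
By \eqref{FP}, $\mathcal F'=\int\psi_ta_t\,d\mu_t=-I$. Let $\pi_t=z_t^{-1}e^{-U\mu_t}\gamma$ be normalized to be a probability measure. Since $\|U\mu_t\|_\infty\lesssim M$, the Holley--Stroock lemma gives $\Ent(\mu_t|\pi_t)\le CI(t)$. Jensen's inequality and $\int V=0$ give $z_t\ge1$, and $(\mathbf A_3)$ gives $\int U\mu_t\,d\mu_t\ge0$. Hence
\[
\Ent(\mu_t|\pi_t)=\Ent(\mu_t|\gamma)+\int U\mu_t\,d\mu_t+\log z_t\ge\mathcal F(t)\ge\Ent(\mu_t|\gamma).
\]
It follows that $\Ent(\mu_t|\gamma)+\int_t^\infty I\le Ce^{-ct}$.

Let $\rho_{t,s}$ be the density of $X_t(s)$. By Pinsker's inequality, $\|\rho_{t,s}-1\|_{L^1}$ decays exponentially. By Lemma \ref{density}, $\|\rho_{t,s}\|_{L^{2q'}}$ is bounded. Interpolation gives
\[
\|b(t)\|_\infty\le\|\nabla V\|_{L^q}\sup_s\|\rho_{t,s}-1\|_{L^{q'}}\le Ce^{-ct}.
\]
In particular $\int_0^\infty\|b\|_\infty^2dt<\infty$, and Girsanov's formula yields $\sup_t\|h_t\|_{q'}<\infty$.

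\smallskip\noindent\textbf{Step 2.} We show that $Dh_t$ decays. Put $y(t)=\|Dh_t\|_{(q')}$ and $\omega(t)=\|[\partial_tw_t]\|_\infty$. Inserting \eqref{split} in \eqref{dtw} and integrating in $s$, we get $\omega\le C\varepsilon y+C_\varepsilon\sqrt I$. By \eqref{mild},
\begin{equation}\label{yineq}
y(t)\le Ce^{-t}+C\int_0^tk(t-r)\big(e^{-cr}y(r)+\omega(r)\big)\,dr .
\end{equation}
Choose $\kappa\in(0,1/2)$ with $e^{\kappa t}\sqrt I\in L^2(\R_+)$. Multiply \eqref{yineq} by $e^{\kappa t}$ and apply Young's convolution inequality in $L^2(0,T')$. The function $y$ is locally bounded, and $e^{-cr}+\varepsilon$ is small for small $\varepsilon$ and large $r$. The terms containing $y$ can therefore be absorbed, uniformly in $T'$. Thus $e^{\kappa t}y\in L^2(\R_+)$.

By \eqref{dtw2} we also have $\omega\le Cy$, so $y\le Ce^{-t}+Ck*y$. The fourfold convolution of $k$ is a multiple of $e^{-t}$. Iterating four times and using the Cauchy--Schwarz inequality, we obtain $y+\omega\le Ce^{-\kappa t}$.

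Now \eqref{logh} bounds $\log h_t$ uniformly in time. Hence \eqref{yineq} also holds for $\|Dh_t\|_{(\infty)}$ in place of $y$, and absorption gives $\|Dh_t\|_{(\infty)}\le Ce^{-\kappa t}$. The source in \eqref{mild} is then $O(e^{-\kappa t})$, and Lemma \ref{free}(ii) gives $a\in L^1(\R_+;L^n)$. This proves Theorem \ref{thWP}. \qed

\section{Proof of quantitative propagation of chaos}\label{secPoC}
Subsection \ref{secStatic} contains estimates for independent particles. We prove Theorem \ref{thAbs} in Subsections \ref{secId} and \ref{secAbs}, and Theorem \ref{thPoC} in Subsection \ref{secFin}.

\subsection{Estimates for independent particles}\label{secStatic}
Put $r_*=\max\{d/2,3/2\}$. Under $(\mathbf A_1)$, we have $W^{1,q}(\T^d)\subset L^{r_*}(\T^d)$.

\begin{lemma}\label{khas}
There is $c_d>0$ such that $\|V\|_{L^{r_*}}\le c_d$ implies
\[
\sup_{X\in E}\int\exp\Big(\int_0^1|V(X(s)-Y(s))|\,ds\Big)\gamma(dY)\le2 .
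\]
For every $V\in L^{r_*}$ and $\lambda>0$, we have $\sup_X\int e^{\lambda|U(X,Y)|}\gamma(dY)<\infty$.
\end{lemma}
\begin{proof}
By monotone convergence we may assume that $V$ is bounded. By the Feynman--Kac formula, the integral equals $\int\phi(1,y)\,dy$, where
\[
\partial_s\phi=\tfrac12\Delta\phi+|V(X(s)-y)|\phi,\qquad\phi(0)=1 .
\]
For small $c_d$, Sobolev's inequality gives $2\int|V(X(s)-\cdot)|\phi^2\le\|\nabla\phi\|_{L^2}^2+\|\phi\|_{L^2}^2$. Hence $\frac d{ds}\|\phi\|_{L^2}^2\le\|\phi\|_{L^2}^2$, and $\int\phi(1)\le e^{1/2}$. For the second claim, split $\lambda V$ into a small part and a bounded part.
\end{proof}

In the next two lemmas, $X^1,\dots,X^N$ are i.i.d.\ with law $\mu$. A kernel $\phi$ is \emph{canonical} if its $\mu$-integral in either variable vanishes.

\begin{lemma}\label{expmom}
There is a universal $\varepsilon_0>0$ with the following property. If $\phi$ is symmetric and canonical, and $\int e^{|\phi(X,Y)|/\varepsilon_0}\mu(dY)\le2$ for all $X$, then
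\[
\E\exp\Big(\frac1{N-1}\sum_{i<j}\phi(X^i,X^j)\Big)\le2 .
\]
\end{lemma}
\begin{proof}
Let $\varepsilon_0\le1/4$ and $\phi_j=(N-1)^{-1}\sum_{i<j}\phi(X^i,\cdot)$. Then $\int\phi_j\,d\mu=0$, and $\int e^{4|\phi_j|}d\mu\le2$ by convexity. Since $e^x\le1+x+\frac12x^2e^{|x|}$, the Cauchy--Schwarz inequality gives
\[
\int e^{2\phi_j}d\mu\le\exp\big(3\|\phi_j\|_{L^4(\mu)}^2\big).
\]
Hence $\exp\sum_{j\le m}\big(2\phi_j(X^j)-3\|\phi_j\|^2_{L^4(\mu)}\big)$ is a supermartingale in $m$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\Big(\E\,e^{\sum_j\phi_j(X^j)}\Big)^2\le\E\,e^{3\sum_j\|\phi_j\|^2_{L^4(\mu)}}\le\max_j\E\,e^{3N\|\phi_j\|^2_{L^4(\mu)}} .
\]
We have $\|\phi(X,\cdot)\|_{L^4(\mu)}\le3\varepsilon_0$ for all $X$. Expanding the fourth power gives $\E\|\phi_j\|_{L^4(\mu)}\lesssim\varepsilon_0N^{-1/2}$. Changing one $X^i$ changes $\|\phi_j\|_{L^4(\mu)}$ by at most $6\varepsilon_0/(N-1)$. By McDiarmid's inequality, $\sqrt N\|\phi_j\|_{L^4(\mu)}/\varepsilon_0$ is sub-Gaussian with universal constants. Take $\varepsilon_0$ small.
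\end{proof}

We shall use Pinelis' inequality \cite[Theorem 4.1]{Pi}. For martingale differences $d_j$ in a Hilbert space, $n\ge2$, and a universal implied constant,
\begin{equation}\label{pinelis}
\Big\|\sum_jd_j\Big\|_{L^n}\lesssim\sqrt n\,\Big\|\Big(\sum_j\E_{j-1}|d_j|^2\Big)^{1/2}\Big\|_{L^n}+n\,\big\|\max_j|d_j|\big\|_{L^n}.
\end{equation}

\begin{lemma}\label{ustat}
For canonical $\phi$ and $n\ge2$,
\[
\Big\|\frac1{N-1}\sum_{i\ne j}\phi(X^i,X^j)\Big\|_{L^n}\lesssim n\|\phi\|_{L^2(\mu^{\otimes2})}+n^2N^{\frac1n-\frac12}\|\phi\|_{L^n(\mu^{\otimes2})}.
\]
\end{lemma}
\begin{proof}
We may assume that $\phi$ is symmetric. Let $\phi_j=\sum_{i<j}\phi(X^i,\cdot)$. Apply \eqref{pinelis} first in $L^2(\mu)$, and then in $\R$ conditionally on $X^j$. This gives
\[
\big\|\|\phi_j\|_{L^2(\mu)}\big\|_{L^n}\lesssim\sqrt{nN}\|\phi\|_{L^2}+nN^{1/n}\|\phi\|_{L^n},\qquad
\|\phi_j(X^j)\|_{L^n}\lesssim n\sqrt N\|\phi\|_{L^n}.
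\]
Now apply \eqref{pinelis} to the martingale differences $\phi_j(X^j)$, whose conditional variances are $\|\phi_j\|^2_{L^2(\mu)}$.
\end{proof}

\subsection{The modulated Gibbs measure}\label{secId}
In this subsection and the next we assume $(\mathbf B_1)$--$(\mathbf B_3)$. We often omit the index $t$. Define
\[
P_t=\varrho_t\,\mu_t^{\otimes N},\qquad\varrho_t=e^{-\mathsf H_t}\Big/\int e^{-\mathsf H_t}d\mu_t^{\otimes N},
\]
and write $\E_P$ for expectation under $P_t$. The denominator is at least $1$ by Jensen's inequality. Hence $(\mathbf B_3)$ gives
\begin{equation}\label{transfer}
\int\varrho^2d\mu^{\otimes N}\le C,\qquad\|\xi\|_{L^n(P)}\le C\|\xi\|_{L^{2n}(\mu^{\otimes N})}\quad(n\geq1).
\end{equation}

Let $g_t=dP_t/dG_N$. The singular kernel $U_1$ cancels in this ratio. Indeed, up to a function of $t$,
\[
\log g=\sum_i(\psi-U_2\mu)(X^i)+\frac1{N-1}\sum_{i<j}U_2(X^i,X^j).
\]
So $\log g$ is bounded and Lipschitz. Since $\psi-U_2\mu=\log r+U_1\mu$ and $\int a\,d\mu=0$, we have
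\begin{equation}\label{dg}
D_i\log g=D\psi(X^i)+B_i,\qquad\partial_t\log g=\sum_i\big(a+\bar U(a\mu)\big)(X^i)+c(t),
\end{equation}
where $c(t)$ is deterministic and
\[
B_i=\frac1{N-1}\sum_{j\ne i}D_1U_2(X^i,X^j)-\int D_1U_2(X^i,Y)\,\mu(dY).
\]
Set
\begin{gather*}
\Theta_i=\frac1{N-1}\sum_{j\ne i}\bar U(X^i,X^j),\qquad\Xi_i=B_i-(e^{\Theta_i}-1)D\psi(X^i),\\
\mathcal S[\alpha]=\sum_i(e^{\Theta_i}-1)\alpha(X^i)-\sum_i\bar U(\alpha\mu)(X^i).
\end{gather*}
Note that $\mathcal S[\alpha]$ is linear in the function $\alpha$. The next identity involves no derivative of $U_1$.

\begin{lemma}\label{identity}
For a.e.\ $t$ and every bounded $v\in\mathcal D$,
\[
\sum_i\E_P\langle D_i\log g,D_iv\rangle+\E_P[v\,\partial_t\log g]=\sum_i\E_P\langle\Xi_i,D_iv\rangle-\E_P\big[v\,(\mathcal S[a]-\E_P\mathcal S[a])\big].
\]
\end{lemma}
\begin{proof}
The function $e^{\Theta_i}\varrho$ does not depend on $X^i$, and it has finite moments of all orders. Applying \eqref{FP} in the variable $X^i$, we get
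\[
\E_P\big[e^{\Theta_i}\big(\langle D\psi(X^i),D_iv\rangle+a(X^i)v\big)\big]=0 .
\]
Subtract the sum of these identities from the left side of the claim, and use \eqref{dg}. The result is $\sum_i\E_P\langle\Xi_i,D_iv\rangle-\E_P[v(\mathcal S[a]-c(t))]$. For $v=1$ the left side vanishes, because $P_t$ is a probability measure. Thus $c(t)=\E_P\mathcal S[a]$.
\end{proof}

We now show that the error
\[
Q=\sum_i|\Xi_i|_H^2+|\mathcal S[a]|+\E_P|\mathcal S[a]|
\]
is of order one. Fix $A\ge1$, and put $K=N^A$, $m=64(2A+2)+4$ and
\[
\sigma(t)=\ell^2+\|\,|D\psi_t|_H\|_\infty^2+\|a_t\|_{L^2(\mu_t)}+N^{-1/16}\|a_t\|_{L^m(\mu_t)}+e^{-t}.
\]

\begin{lemma}\label{key}
There is $C_*$, independent of $A$, with the following property. For $N\ge N_0(A)$, a.e.\ $t$, and every measurable $v$ with $1\le v\le K^2$,
\[
\E_P[vQ]\le C_*\sigma(t)\big(\E_P[v\log v]+1\big).
\]
\end{lemma}
\begin{proof}
Implied constants in this proof do not depend on $N$, $t$, $n$ or $A$.

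\smallskip\noindent\textbf{Step 1.} We estimate moments under $\mu^{\otimes N}$, for $4\le n\le N^{1/20}$ and $N$ large. Given $X^i$, the variable $\Theta_i$ is an average of centered i.i.d.\ variables with uniformly bounded exponential moments. Hence
\[
\E\,e^{\lambda\Theta_i}\le e^{C\lambda^2/N}\qquad\text{for }|\lambda|\le(N-1)/2 .
\]
With $\zeta_i=e^{\Theta_i}-1-\Theta_i$, this gives
\[
\|e^{\Theta_i}-1\|_{L^{2n}}\lesssim\sqrt{n/N},\qquad\|\zeta_i\|_{L^{2n}}\lesssim n/N .
\]
By \eqref{pinelis}, $\|B_i\|_{L^{2n}}\lesssim\ell\sqrt{n/N}$. Therefore
\begin{equation}\label{Xi}
\Big\|\sum_i|\Xi_i|_H^2\Big\|_{L^n}\lesssim n\big(\ell^2+\|\,|D\psi|_H\|_\infty^2\big).
\end{equation}

Let $\alpha$ be bounded. Then
\[
\mathcal S[\alpha]=\frac1{N-1}\sum_{i\ne j}\phi(X^i,X^j)+\sum_i\zeta_i\,\alpha(X^i),\qquad
\phi(X,Y)=\alpha(X)\bar U(X,Y)-\bar U(\alpha\mu)(Y).
\]
The kernel $\phi$ is canonical, with $\|\phi\|_{L^2}\lesssim\|\alpha\|_{L^2(\mu)}$ and $\|\phi\|_{L^n}\lesssim n\|\alpha\|_\infty$. So Lemma \ref{ustat} applies to the first sum. The second sum is at most
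\[
\Big(\frac1N\sum_i\alpha(X^i)^2\Big)^{1/2}\Big(\frac1N\sum_i(N\zeta_i)^2\Big)^{1/2}
\]
in absolute value. By Hoeffding's inequality, the first factor has $L^{2n}$ norm $\lesssim\|\alpha\|_{L^2(\mu)}+(n/N)^{1/4}\|\alpha\|_\infty$. By Minkowski's inequality, the second has $L^{2n}$ norm $\lesssim n$. Altogether,
\begin{equation}\label{Sbound}
\|\mathcal S[\alpha]\|_{L^n}\lesssim n\big(\|\alpha\|_{L^2(\mu)}+N^{-1/8}\|\alpha\|_\infty\big).
\end{equation}
For unbounded $\alpha$, H\"older's inequality and \eqref{transfer} give the crude bound
\begin{equation}\label{crude}
\E_P|\mathcal S[\alpha]|\lesssim N\|\alpha\|_{L^4(\mu)} .
\end{equation}

\smallskip\noindent\textbf{Step 2.} We truncate $a$. Write $a=a^\flat+a^\sharp$, where $a^\flat$ is the restriction of $a$ to the set $\{|a|\le N^{1/16}\|a\|_{L^m(\mu)}\}$. By the choice of $m$,
\[
\|a^\sharp\|_{L^4(\mu)}\le N^{-2A-2}\|a\|_{L^m(\mu)} .
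\]
So \eqref{crude} gives $K^2\,\E_P|\mathcal S[a^\sharp]|\lesssim\sigma$. It remains to treat $Q^\flat$, defined as $Q$ with $a^\flat$ in place of $a$.

\smallskip\noindent\textbf{Step 3.} Let $n_0=\lceil3A\log N\rceil$. By \eqref{transfer}, \eqref{Xi} and \eqref{Sbound}, for $N\ge N_0(A)$,
\[
\|Q^\flat\|_{L^n(P)}\le C_1\sigma n,\qquad1\le n\le n_0 .
\]
Put $\Lambda=eC_1\sigma n_0$. Then $\|Q^\flat\wedge\Lambda\|_{L^n(P)}\le eC_1\sigma n$ for all $n\geq1$. With $C_2=2e^2C_1$, summing the exponential series gives
\[
\E_P\exp\big((Q^\flat\wedge\Lambda)/(C_2\sigma)\big)\le2 .
\]
Young's inequality $vx\le v\log v+e^x$ now yields
\[
\E_P[v\,(Q^\flat\wedge\Lambda)]\le C_2\sigma\big(\E_P[v\log v]+2\big).
\]
Finally, for large $N$,
\[
\E_P(Q^\flat-\Lambda)_+\le\Lambda^{1-n_0}\E_P(Q^\flat)^{n_0}\le\Lambda e^{-n_0}\le\sigma K^{-2}.
\]
Since $v\le K^2$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thAbs}}\label{secAbs}
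Let $u_t=f_t/g_t=dF^N_t/dP_t$.

\smallskip\noindent\textbf{Step 1.} We derive a differential inequality. For $1<p\le2$ and $u\ge0$, set
\[
\hat u=\min\{\max\{u,1\},K\},\qquad\beta_p(u)=\hat u^p+p\,\hat u^{p-1}(u-\hat u).
\]
Thus $\beta_p$ equals $u^p$ on $[1,K]$ and is continued by tangent lines. With $v=\hat u^p$, direct computation gives
\begin{gather}
\beta_p'(u)=p\,\hat u^{p-1},\qquad u\beta_p'(u)-\beta_p(u)=(p-1)v,\qquad\partial_p\beta_p(u)\ge\frac1p\,v\log v-1,\label{beta1}\\
v+K^{p-1}(u-K)_+-2\le\beta_p(u)\le u^p.\label{beta2}
\end{gather}

Let $p(t)\in(1,2]$ be absolutely continuous and nonincreasing, and put
\[
R(t)=\E_P\,\beta_{p(t)}(u_t)=\int g_t\,\beta_{p(t)}(f_t/g_t)\,dG_N .
\]
The curve $f_t$ is continuous in $L^2(G_N)$, and continuously differentiable for $t>0$. The function $\log g_t$ is bounded and absolutely continuous in $L^2(G_N)$. Moreover, $\beta_p'$ is bounded and Lipschitz, so $\beta_p'(u_t)$ and $v$ belong to $\mathcal D$ for $t>0$. Hence the chain rule applies:
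\[
R'=p'\,\E_P\partial_p\beta_p(u)-\sum_i\int\langle D_i\beta_p'(u),D_if\rangle\,dG_N-(p-1)\E_P[v\,\partial_t\log g].
\]
We have $D_if=g\,(D_iu+uD_i\log g)$, and
\[
\langle D_i\beta_p'(u),D_iu\rangle=\frac{p-1}p\,\frac{|D_iv|_H^2}v,\qquad u\,D_i\beta_p'(u)=(p-1)D_iv .
\]
By Lemma \ref{identity},
\[
R'=p'\,\E_P\partial_p\beta_p(u)-(p-1)\sum_i\E_P\Big[\frac{|D_iv|_H^2}{pv}+\langle\Xi_i,D_iv\rangle\Big]+(p-1)\E_P\big[v(\mathcal S[a]-\E_P\mathcal S[a])\big].
\]
Completing the square, the last two terms together are at most $(p-1)\E_P[vQ]$. Since $p'\le0$, \eqref{beta1} and Lemma \ref{key} give
\begin{equation}\label{Rineq}
R'\le p'\Big(\frac1p\,\E_P[v\log v]-1\Big)+C_*(p-1)\sigma\big(\E_P[v\log v]+1\big).
\end{equation}

\smallskip\noindent\textbf{Step 2.} We choose the exponent. By $(\mathbf B_1)$ and Jensen's inequality, there is $p_0\in(1,2]$ such that Lemma \ref{expmom} applies to $(p_0-1)\bar U_0$. Since $u_0=1/\varrho_0$, \eqref{beta2} and $(\mathbf B_3)$ give
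\[
R(0)\le\int\varrho_0^{1-p_0}d\mu_0^{\otimes N}\le C .
\]
Let $p$ solve
\[
p'=-2C_*\sigma\,(p-1),\qquad p(0)=p_0 .
\]
As $p\le2$, the coefficient of $\E_P[v\log v]$ in \eqref{Rineq} is nonpositive. Hence $R'\le\frac32|p'|$, and $R(t)\le C$ for all $t<T$.

By Definition \ref{defreg}, for $N\ge N_0(A)$ the integral $\int_0^T\sigma\,dt$ is bounded by a constant independent of $A$. Indeed, the only term that depends on $A$ carries the factor $N^{-1/16}$. Thus $p(t)\ge1+\delta$, where $\delta\in(0,1]$ is independent of $A$. By \eqref{beta2},
\begin{equation}\label{concl}
\E_P(u_t\wedge K)^{1+\delta}\le C,\qquad\E_P(u_t-K)_+\le CN^{-A\delta}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} We conclude. Take $A=\vartheta/\delta$. For large $N$, let $\widetilde F^N_t$ be the measure $(u_t\wedge K)P_t$, normalized to have mass one. It is exchangeable, and \eqref{concl} gives the first bound in \eqref{main}.

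Let $\eta=\delta/3$, so that $\eta(1+\delta)/(\delta-\eta)\le1$. By H\"older's inequality, \eqref{concl} and the bound $\E_P\varrho\le C$ from \eqref{transfer},
\[
\int\big((u_t\wedge K)\varrho\big)^{1+\eta}d\mu^{\otimes N}=\E_P\big[(u_t\wedge K)^{1+\eta}\varrho^\eta\big]\le C .
\]
This is the second bound in \eqref{main}. For the finitely many remaining $N$, take $\widetilde F^N_t=\mu_t^{\otimes N}$ and enlarge $C$.

By Jensen's inequality, \eqref{main} implies $\Ent(\widetilde F^N_t|\mu_t^{\otimes N})\le C$. By superadditivity of entropy and exchangeability, the $k$-particle marginal has relative entropy at most $2Ck/N$. Pinsker's inequality then gives \eqref{marg}.

Under $\mu_t^{\otimes N}$, the variable $\sqrt N|\Delta_t|$ is sub-Gaussian with universal constants \cite{Pi}. By H\"older's inequality and \eqref{main}, it is also sub-Gaussian under $\widetilde F^N_t$. Since $|\Delta_t|\le2$ and $\vartheta\geq1$, this gives \eqref{emp}. \qed

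\subsection{Proof of Theorem \ref{thPoC}}\label{secFin}
We verify the hypotheses of Theorem \ref{thAbs}. Theorem \ref{thWP} gives $(\mathbf B_2)$, and in particular $r_t\le B$ on $[0,T)$ for some $B$.

Split $V$ as in \eqref{split}, taking for $V_2$ the convolution of $V$ with a heat kernel. Let $U'$ and $U''$ be the pair energies of $V_1$ and $V_2$. Let $\bar U',\mathsf H'$ and $\bar U'',\mathsf H''$ be the associated centered kernels and sums. By Lemma \ref{khas},
\[
\sup_{X,\,t<T}\int e^{c|U'(X,Y)|/\varepsilon}\mu_t(dY)\le2B
\]
with $c>0$ independent of $\varepsilon$. By Jensen's inequality, $|U'\mu_t|\le C\varepsilon$. For small $\varepsilon$, a second use of Jensen's inequality shows that $-2\bar U'$ satisfies the hypothesis of Lemma \ref{expmom}. Hence
\begin{equation}\label{stab}
\int e^{-2\mathsf H'_t}d\mu_t^{\otimes N}\le2\qquad(N\geq2,\ t<T).
\end{equation}

If $T<\infty$, take $U_1=U'$ and $U_2=U''$. Then $(\mathbf B_1)$ follows from Lemma \ref{khas}, and $(\mathbf B_3)$ is \eqref{stab}.

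If $T=\infty$, take $U_1=U$ and $U_2=0$. Again $(\mathbf B_1)$ follows from Lemma \ref{khas}. By $(\mathbf A_3)$, the bounded kernel $U''$ is positive definite. With $\nu=\sum_i\delta_{X^i}-N\mu_t$, we therefore have
\[
2(N-1)\mathsf H''_t=\int U''\nu\,d\nu-\sum_i\bar U''_t(X^i,X^i)\ge-4N\|V_2\|_\infty .
\]
So $\mathsf H_t=\mathsf H_t'+\mathsf H_t''\ge\mathsf H'_t-C$, and $(\mathbf B_3)$ follows from \eqref{stab}. \qed

\section{Appendix: Proof of Proposition \ref{sharp}}
Choose $\alpha$ with $2<\alpha<d/q-1$. Let $V$ be even, smooth away from $0$, and equal to $-|x|^{-\alpha}$ near $0$. Then $V\in W^{1,q}(\T^d)$.

For small $\delta$, consider the event that all $N$ strings stay in the ball of radius $\delta$ about $0$. By the small ball estimate for Brownian motion, its $\gamma^{\otimes N}$-probability is at least $e^{-CN\delta^{-2}}$. On this event, $-H_N\ge\frac N2(2\delta)^{-\alpha}$. Hence
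\[
Z_N\ge\exp\Big(\frac N2(2\delta)^{-\alpha}-CN\delta^{-2}\Big),
\]
which tends to infinity as $\delta\to0$. \qed

\end{document}
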